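# Random Horizons Give Constant Regret in Online Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a known horizon $N$, stochastic online resource allocation has worst-case regret of order $\sqrt N$, and better rates require assumptions on the request distribution. We show that randomness in the horizon removes this barrier. With $m$ resources and a geometric horizon (equivalently, discounted rewards), an online policy comes within $26m$ of the fluid upper bound, for every request distribution, budget vector and discount factor. For any horizon law on $[N/2,N]$, we determine the worst-case regret up to an absolute constant. For an unknown request distribution we obtain polylogarithmic regret with no regularity assumptions. Finally, if the horizon is adversarial in a window of ratio $R$, the optimal competitive ratio is $(1+o(1))\ln\ln R/\ln R$. These results answer the regret question and the competitive-ratio question of Balseiro, Kroer and Kumar.

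## 1. Introduction

### Model

We use the model of Balseiro, Kroer and Kumar [BKK], with rewards normalized to $[0,1]$. There are $m$ resources with budgets $B\in\mathbb R_+^m$. A *request* is a compact menu $\gamma\subset[0,1]\times\mathbb R_+^m$ of options $(f,b)$, where $f$ is a reward and $b$ a consumption vector. Every menu contains the null option $(0,0)$. No convexity is assumed.

Requests $\gamma_1,\gamma_2,\dots$ are i.i.d. with law $P$. On seeing $\gamma_t$, a policy irrevocably chooses $(f_t,b_t)\in\gamma_t$. Total consumption may never exceed $B$.

The process stops without warning after $T\ge1$ requests. Except in Theorem 4, $T$ has a known law and is independent of the requests. Write
$$p_t=\Pr(T=t),\qquad S_t=\Pr(T\ge t),\qquad \bar p_t=\max_{u\ge t}p_u,\qquad p=\bar p_1 .$$
We may view a policy as running forever subject to $\sum_t b_t\le B$. It earns $\mathrm{ALG}=\sum_tS_t\,\mathbb Ef_t$. The *fluid bound*, introduced for network revenue management by Bai et al. [B+], is
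$$\mathrm{FLU}=\sup\Big\{\sum_tS_t\,\mathbb Ef_t:\ \sum_t\mathbb Eb_t\le B\Big\},$$
where the supremum is over randomized selections $(f_t,b_t)\in\gamma_t$. *Regret* means $\mathrm{FLU}-\mathrm{ALG}$.

FLU dominates every online policy, and even a prophet who sees all requests in advance but not $T$. For deterministic $T$ it dominates the usual expected hindsight optimum. Against a prophet who also sees $T$, linear regret is unavoidable in general [BKK, Corollary 1].

### Best previous results

**Known horizon $N$.**

- Regret $O(\sqrt N)$ is attainable for budgets proportional to $N$ [BLM]. It cannot be improved uniformly over $P$ [AG].
- Constant regret is known for finitely many request types, with instance-dependent constants [JK, AG, BW, VB, LZ].
- Polylogarithmic regret is known under density or non-degeneracy conditions [LY, Br, JMZ, CW].
- Even with one resource and a fixed known distribution, regret can be of order $\log N$ [Br], of order $\log^2N$ [Z1], or polynomial in $N$ [BeKK, Z2].

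**Random horizon.** For network revenue management with capacities of order $N$, the guarantee of [B+] is a loss of $\tilde O(\sqrt N)$ against FLU. Related relaxations appear in [AM]. Banerjee and Freund [BF] obtain constant regret for finitely many types when the end is announced sufficiently early. BKK ask whether constant or logarithmic regret is possible when $P$ and the law of $T$ are known.

**Adversarial horizon in $[\tau_1,R\tau_1]$.** BKK place the optimal asymptotic competitive ratio $c^*(R)$ between $1/(1+\ln R)$ and $e\ln\ln R/\ln R$ for large $R$, and ask to close the gap.

### New results

**Theorem 1 (constant regret).** For every $P$, every $B$, and every horizon law with finite mean, some policy has regret at most
$$m\Big(13+11\,p\,\mathbb ET+2\sum_t\bar p_t\Big).$$
In particular, the regret is at most $26m$ if $T$ is geometric, and at most $26\,m\,pN$ if $T\le N$.

For example, a horizon uniform on $((1-\varepsilon)N,N]$ gives regret at most $26m/\varepsilon$. The bound does not depend on the number of types, on the conditioning of the fluid program, or on the size of requests relative to budgets.

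The factor $m$ is necessary. Take $m$ equally likely types, where type $i$ pays 1 for one unit of resource $i$, and let $B_i=3/2$. Every policy earns at most $m$, while $\mathrm{FLU}\to3m/2$ for geometric horizons as $p\to0$.

**Theorem 2 (the rate for every horizon law).** Fix a horizon law with $m\le\tau\le T\le N$. Let $W=\lceil\sqrt{mN}\,\rceil$ and $Q=\sup_x\Pr(|T-x|\le W)$. Then
$$\frac{\tau}{1100N}\,WQ\ \le\ \sup_{P,B}\ \inf_{\text{policies}}(\mathrm{FLU}-\mathrm{ALG})\ \le\ 27\,WQ .$$

Thus, when $N/\tau$ is bounded, the concentration of $T$ at one scale determines the worst-case regret against FLU. It ranges from $\Theta(\sqrt{mN})$ for a known horizon to $\Theta(m)$ for a diffuse one.

**Theorem 3 (unknown distribution).** Let $T\le N$, and let $P$ be arbitrary and unknown.

(a) With $1\le n\le N$ prior samples from $P$, some policy has expected regret $O\big(m\cdot pN\cdot\frac Nn\log^2(2mN)\big)$.

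(b) With no samples and $T\ge\tau\ge1$, some policy has regret $O\big(m\cdot pN\cdot\frac N\tau\log^3(2mN)\big)$.

The implied constants are absolute. For $T$ uniform on $[N/2,N]$, part (b) gives $O(m\log^3(2mN))$. We do not claim that the logarithms or the factors $N/n$ and $N/\tau$ are optimal.

**Theorem 4 (adversarial horizon).** For all large $R$,
$$\frac{\ln\ln R}{\ln R}\le c^*(R)\le\frac{\ln\ln R+\ln\ln\ln R+O(1)}{\ln R}.$$

### The idea behind Theorem 1

A fluid plan specifies how long each type receives each option. Changing a duration by a mean-zero amount $x$ costs only about $p\,\mathbb Ex^2$. We therefore cancel each period's consumption noise by adjusting durations. Linear correction of a fluid plan is familiar from the analysis of re-solving [JK].

The noise is generated by the same types whose durations we adjust. If their consumption has second-moment matrix $\Sigma$, least squares gives $\mathbb Ex^2\le\operatorname{tr}(\Sigma^{-1}\Sigma)=m$, however ill-conditioned $\Sigma$ is. The loss is then about $pm$ per period.

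The obstacle is that a nearly exhausted duration cannot be shortened. Our main tool is a regression problem whose optimality conditions always give a feasible correction. Its value lies in $[0,m/2]$ and pays for all such boundary effects over the entire run.

## 2. Preliminaries

**Lemma 5 (rounding).** Let $N\ge1$ be an integer with $\mathbb E(T-N)^+\le1$. Delete all options with $b\not\le B$, and rescale so that every $B_i=N^2$. Round consumptions up to integers and rewards down to multiples of $1/N$. A policy for the rounded instance is feasible in the original instance and earns at least as much there. FLU decreases by at most $m+3$.

*Proof.* A resource with $B_i=0$ is unused by fluid solutions and by the remaining options, so its budget can be reset to $N^2$. The claim about policies is clear.

Take a fluid solution. Stopping after period $N$ loses at most 1. Deleting options loses at most $m$, since $\sum_t\Pr(b_{t,i}>B_i)\le1$ for each $i$. Rounding rewards loses at most 1. Rounding consumptions adds at most $N$ to the usage of each resource. Replacing each choice by the null option with probability $1/(N+1)$ restores feasibility and loses at most 1. ∎

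A rounded instance has finitely many types $\gamma$, with probabilities $q_\gamma>0$. Index the pairs (type, option) by $j$, with type $\gamma(j)$, reward $f_j$ and consumption $b_j$. A *plan* is a vector $y\ge0$, where $y_j$ is the intended expected number of uses of $j$. Put $Ay=\sum_jy_jb_j$.

Let $\int$ denote integration over $(\gamma,v)$ with respect to $q\otimes\mathrm{Unif}[0,1]$. Unmarked norms are Euclidean or $L^2$ norms. Define
$$\phi_j(\gamma,v)=\frac{\mathbf 1\{\gamma=\gamma(j),\ v<f_j\}}{q_\gamma},\qquad \theta_y=\sum_jy_j\phi_j .$$
So $\theta_y(\gamma,v)$ is the number of periods in which type $\gamma$ is to receive a reward above $v$. Note that $\int\phi_j=f_j$. Set
$$G_t(x)=\sum_{k\ge1}p_{t+k-1}\min(x,k),\qquad V_t(y)=\int G_t(\theta_y).$$
The function $G_t$ is concave, with slope $S_{t+k}$ on $(k,k+1)$. Writing $f=\int_0^1\mathbf 1\{v<f\}\,dv$ gives two facts.

- **(F1)** Fluid selections for periods $t,t+1,\dots$ with expected usage $y$ earn at most $V_t(y)$.
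- **(F2)** Serve each type's options in decreasing order of reward, using $j$ for $y_j/q_{\gamma(j)}$ periods and randomizing within fractional periods. Starting at $t$, this earns exactly $V_t(y)$ and consumes $Ay$ in expectation.

Hence $\mathrm{FLU}=\sup\{V_1(y):Ay\le B\}$.

**Lemma 6.** If $\Delta$ is a bounded mean-zero random vector with $y+\Delta\ge0$, then
$$V_t(y)-\mathbb EV_t(y+\Delta)\le\bar p_t\big(\tfrac12\mathbb E\|\theta_\Delta\|^2+\tfrac18\big).$$

*Proof.* Let $X\ge0$ be bounded with mean $x$. For each $k$,
$$\min(x,k)-\mathbb E\min(X,k)=\mathbb E(X-k)^+-(x-k)^+\ge0 .$$
On $[0,\infty)$, the function $\sum_{k\ge1}(x-k)^+$ linearly interpolates $x(x-1)/2$ at the integers. It exceeds that parabola by an amount in $[0,1/8]$. Hence $G_t(x)-\mathbb EG_t(X)\le\bar p_t(\frac12\operatorname{Var}X+\frac18)$. Now integrate over $(\gamma,v)$. ∎

## 3. Constant regret

**Proposition 7.** Consider a finite instance with $B>0$, a plan $y^0$ with $Ay^0\le B$, and any number $p>0$. There is a feasible policy whose expected rewards $\mathbb Ef_t$ are nonincreasing in $t$, and which satisfies
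$$V_1(y^0)-\mathrm{ALG}\le m\Big(8.5+11\,p\,\mathbb ET+2\sum_{t\ge1}\bar p_t\Big)$$
for every horizon $T\ge0$ with finite mean and $\bar p_1\le p$.

Theorem 1 follows by applying Lemma 5 and choosing $y^0$ within $1/2$ of optimal. For geometric $T$ we have $p\,\mathbb ET=\sum_t\bar p_t=1$. For $1\le T\le N$, both quantities are at most $pN$, and $pN\ge1$.

The policy maintains a *state* $(y,z)$, consisting of a plan $y$ and a reserve $z>0$, such that $Ay+z$ equals the remaining budget. Write $Z=\operatorname{diag}(z)$ and $a_j=Z^{-1}b_j$. Call the state *safe* if $\|a_j\|_1\le\frac14$ whenever $y_j>0$.

### 3.1 Making a state safe

Let $y,z\ge0$ with $Ay+z>0$. To *trim* $(y,z)$, choose $d$ maximizing
$$\sum_i\ln(z+Ad)_i-\tfrac14\|d\|_1\qquad\text{over }0\le d\le y,$$
and pass to $(y-d,z^+)$, where $z^+=z+Ad>0$.

At the optimum, the derivative in $d_j$ is $\sum_ib_{j,i}/z_i^+-\frac14$. It is nonpositive if $d_j<y_j$, so the new state is safe. It is nonnegative if $d_j>0$. Multiplying by $d_j$ and summing gives
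$$\tfrac14\|d\|_1\le\sum_i\Big(1-\frac{z_i}{z_i^+}\Big)\le\min\Big\{m,\ \sum_i\ln\frac{z_i^+}{z_i}\Big\}.\tag{1}$$

### 3.2 The potential

For a state $(y,z)$ define
$$\Phi(y,z)=\min_{\Lambda,h}\ \frac12\|I-\Lambda\|_F^2+\frac1{2p}\int\|h\|^2+\sum_jy_j\Big\|\Lambda a_j-\int h\phi_j\Big\| .\tag{2}$$
Here $\Lambda$ ranges over all real $m\times m$ matrices, and $h$ over square-integrable $\mathbb R^m$-valued functions of $(\gamma,v)$. The coordinates of $h$ can be taken in the span of the $\phi_j$, so a minimizer exists. Testing $\Lambda=0$, $h=0$ shows $0\le\Phi\le m/2$.

At the minimizer put $u_j=\int h\phi_j$ and $\rho_j=\Lambda a_j-u_j$. The optimality conditions give subgradients $k_j\in\mathbb R^m$ with $\|k_j\|\le1$ and $\rho_j=\|\rho_j\|k_j$, such that
$$I-\Lambda=\sum_jy_jk_ja_j^{\top},\qquad h=p\sum_jy_jk_j\phi_j .\tag{3}$$
For $\xi\in\mathbb R^m$ define the *correction* $\Delta(\xi)$ by $\Delta_j(\xi)=y_j\,k_j\cdot\xi$.

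**Lemma 8.**

(a) $\Lambda$ is symmetric, and $0\preceq\Lambda^2\preceq\Lambda\preceq I$.

(b) $A\Delta(\xi)+Z\Lambda\xi=Z\xi$, and $\|\theta_{\Delta(\xi)}\|^2\le\xi^\top\Lambda\xi/p$.

(c) Suppose the state is safe, $0\le\alpha\le y$, and $\sum_{j:\gamma(j)=\gamma}\alpha_j\le q_\gamma$ for every $\gamma$. Then
$$\sum_j\alpha_j\,a_j^\top\Lambda a_j\le pm+\tfrac12\sum_j\alpha_j\|\rho_j\| .$$

(d) If $y'\ge0$ and $z_i'=(1+\delta_i)z_i>0$, then
$$\Phi(y',z')\le\Phi(y,z)+\sum_j(y_j'-y_j)\|\rho_j\|-\sum_i(\Lambda-\Lambda^2)_{ii}\,\delta_i+\tfrac12\|\delta\|^2 .$$

(e) Trimming a state does not increase $\Phi$.

*Proof.* (a) Let $M=\int hh^\top$. Multiply the first identity in (3) on the right by $\Lambda^\top$, and use the second:
$$\Lambda^\top-\Lambda\Lambda^\top=\sum_jy_jk_j(\rho_j+u_j)^\top=\sum_jy_j\|\rho_j\|k_jk_j^\top+M/p .$$
So $\Lambda^\top$ is a sum of symmetric positive semidefinite matrices. This gives (a), and also $M\preceq p\Lambda$.

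(b) Transposing the first identity in (3) gives $(I-\Lambda)\xi=\sum_j\Delta_j(\xi)a_j$. Multiply by $Z$. By the second identity, $\theta_{\Delta(\xi)}=h\cdot\xi/p$. Its squared norm is $\xi^\top M\xi/p^2\le\xi^\top\Lambda\xi/p$.

(c) We have $u_j=\int_0^{f_j}h(\gamma(j),v)\,dv$ and $f_j\le1$. Cauchy–Schwarz and the hypothesis on $\alpha$ give
$$\sum_j\alpha_ju_ju_j^\top\preceq M\preceq p\Lambda .$$
Therefore $u_j$ lies in the range of $\Lambda$ whenever $\alpha_j>0$, and $\sum_j\alpha_ju_j^\top\Lambda^\dagger u_j\le pm$, where $\Lambda^\dagger$ is the pseudoinverse. For such $j$, safety gives
$$a_j^\top\Lambda a_j=a_j\cdot u_j+a_j\cdot\rho_j\le\tfrac12a_j^\top\Lambda a_j+\tfrac12u_j^\top\Lambda^\dagger u_j+\tfrac14\|\rho_j\| .$$
Rearrange and sum with weights $\alpha_j$.

(d) Put $D=I+\operatorname{diag}(\delta)$, and test (2) for the state $(y',z')$ at $(\Lambda D,h)$. The residuals remain $\rho_j$, because $\Lambda D(DZ)^{-1}b_j=\Lambda a_j$. Expand $\frac12\|I-\Lambda D\|_F^2$, and use (a) to bound $\|\Lambda\operatorname{diag}(\delta)\|_F\le\|\delta\|$.

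(e) By definition, $\Phi$ is nondecreasing in $y$. By (a) and (d), raising $z$ by relative amounts $\delta\ge0$ increases $\Phi$ by at most $\frac12\|\delta\|^2$. Split any increase of $z$ into $k$ geometric steps. The total increase of $\Phi$ is $O(1/k)$. Letting $k\to\infty$ shows that $\Phi$ is nonincreasing in $z$. ∎

### 3.3 The policy

Trim $(y^0,B-Ay^0)$ to obtain $(y^1,z^1)$. In period $t$, starting from the safe state $(y,z)=(y^t,z^t)$, do the following.

1. For each type $\gamma$, scan its options in decreasing order of reward. Take mass from $y/2$ until $q_\gamma$ has been taken or none remains. Call the result $\alpha$. Then $0\le\alpha\le y/2$ and $\theta_\alpha=\min(1,\theta_y/2)$.
2. If type $\gamma$ arrives, choose its option $j$ with probability $\alpha_j/q_\gamma$, and otherwise the null option. Let $b$ be the realized consumption, and put $\xi=Z^{-1}(b-A\alpha)$.
3. Set $y'=y-\alpha-\Delta(\xi)$ and $z'=z-Z\Lambda\xi$.
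4. Trim $(y',z')$, removing a vector $d^t$, to obtain $(y^{t+1},z^{t+1})$.

**Feasibility.** Safety and $\sum_j\alpha_j\le1$ give $\|\xi\|\le\frac12$. Hence $|\Delta_j(\xi)|\le y_j/2$ and $\|\Lambda\xi\|\le\frac12$, so $y'\ge0$ and $z'\ge z/2>0$. By Lemma 8(b), $Ay'+z'=Ay+z-b$. The remaining budget therefore stays positive. Also, the support of $y^t$ can only shrink.

**Monotone rewards.** Write $\mathbb E_t$ for expectation given the history before period $t$. Then $\mathbb E_t\xi=0$, so $\mathbb E_ty'=y-\alpha$ and $\mathbb E_ty^{t+1}\le y^t$. The quantity $\mathbb E_tf_t=\int\min(1,\theta_{y^t}/2)$ is concave and nondecreasing in $y^t$. By Jensen's inequality, $\mathbb Ef_t$ is nonincreasing.

### 3.4 Bounding the loss

**Total size of the corrections.** Let $e_t=\mathbb E_t[\xi^\top\Lambda\xi]$ and $\Phi_t=\Phi(y^t,z^t)$. Since $\xi$ is the centered version of $Z^{-1}b$, Lemma 8(c) gives
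$$e_t\le\sum_j\alpha_ja_j^\top\Lambda a_j\le pm+\tfrac12\sum_j\alpha_j\|\rho_j\| .$$
Apply Lemma 8(d) with the mean-zero vector $\delta=-\Lambda\xi$, and then parts (a) and (e):
$$\mathbb E_t\Phi_{t+1}\le\Phi_t-\sum_j\alpha_j\|\rho_j\|+\tfrac12e_t .$$
Together these give $\frac34e_t\le pm+\frac12(\Phi_t-\mathbb E_t\Phi_{t+1})$. Since $0\le\Phi\le m/2$, for every $n$,
$$\sum_{t\le n}\mathbb Ee_t\le\frac m3+\frac43\,pmn .\tag{4}$$

**Total mass trimmed.** Consider
$$\Xi(z)=\sum_i\Big(\ln\frac{z_i}{z_i^1}-\frac{z_i}{2z_i^1}\Big).$$
For every $z>0$ we have $\Xi(z)-\Xi(z^1)\le m(\ln2-\frac12)\le m/5$.

Step 3 lowers $\Xi$ by at most $e_t$ in conditional expectation, because $\ln(1-x)\ge-x-x^2$ for $|x|\le\frac12$.

In step 4, the logarithmic part rises by at least $\frac14\|d^t\|_1$, by (1). The linear part falls by at most $\frac18\|d^t\|_1$, because $d^t$ is supported within the support of $y^1$ and $(y^1,z^1)$ is safe. Using (4),
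$$\sum_{t\le n}\mathbb E\|d^t\|_1\le8\Big(\frac m5+\frac m3+\frac43pmn\Big)\le4.3\,m+11\,pmn .\tag{5}$$

**Value lost per period.** For $x\ge0$ and $a=\min(1,x/2)$,
$$S_ta+G_{t+1}(x-a)=\sum_{k\ge1}p_{t+k-1}\min(x,k-1+a)\ge G_t(x)-p_t/2 .$$
Indeed, only the term $k=1$ can differ from its counterpart in $G_t(x)$, and by at most $p_t/2$. Integrating gives $V_t(y)\le S_t\mathbb E_tf_t+V_{t+1}(y-\alpha)+p_t/2$.

By Lemmas 6 and 8(b), the correction costs at most $\bar p_t(e_t/(2p)+1/8)$. Trimming costs at most $S_t\|d^t\|_1$, since $G_{t+1}$ is $S_t$-Lipschitz. Thus
$$V_t(y^t)-\mathbb E_t\big[S_tf_t+V_{t+1}(y^{t+1})\big]\le\bar p_t\Big(\frac{e_t}{2p}+\frac58\Big)+S_t\,\mathbb E_t\|d^t\|_1 .\tag{6}$$

**Summation.** Suppose $\sum_{t\le n}x_t\le c_0+c_1n$ for all $n$, and $w_t\ge0$ is nonincreasing. Abel summation gives $\sum_tw_tx_t\le c_0w_1+c_1\sum_tw_t$. Apply this to (4) with weights $\bar p_t$, and to (5) with weights $S_t$.

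Now sum the expectations of (6). The terminal term vanishes, because $V_{n+1}\le\mathbb E(T-n)^+\to0$. The initial trim costs at most $4m$, by (1). We obtain
$$V_1(y^0)-\mathrm{ALG}\le4m+\frac m6+\Big(\frac{2m}3+\frac58\Big)\sum_t\bar p_t+4.3\,m+11\,pm\,\mathbb ET .$$
This proves Proposition 7 and Theorem 1. ∎

## 4. Proof of Theorem 2

**Upper bound.** Round the instance and choose a plan $y$ within $1/2$ of optimal. These steps lose at most $4.5m$.

Let $U$ be an independent uniform variable on $\{-W,\dots,W\}$. Every atom of $T+U$ has mass at most $p'=Q/(2W+1)$, and $T+U\le2N$. Run the policy of Proposition 7 with parameter $p'$.

For integers $t$, put $H(t)=\int\min(\theta_y,t)$, so that $V_1(y)=\mathbb EH(T)$. Put $\mathcal A(t)=\sum_{s=1}^t\mathbb Ef_s$ for $t\ge0$, and $\mathcal A(t)=t$ for $t<0$. The two functions agree for $t\le0$. Proposition 7, applied to the horizon $(T+U)^+$, gives
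$$\mathbb E[H(T+U)-\mathcal A(T+U)]\le8.5m+26mp'N .$$

Expected rewards are nonincreasing and at most 1, so $\mathcal A$ is concave. Hence $\mathbb E\mathcal A(T)\ge\mathbb E\mathcal A(T+U)$. Also, for every $x$,
$$\min(x,T)-\mathbb E_U\min(x,T+U)\le W\,\mathbf 1\{|T-x|\le W\},$$
which gives $\mathbb EH(T)\le\mathbb EH(T+U)+WQ$. The regret is therefore at most $13m+26mp'N+WQ$.

At most $N/W$ intervals of radius $W$ cover $\{1,\dots,N\}$. So $Q\ge W/N$, and $m\le W^2/N\le WQ$. Moreover $mp'N\le WQ/2$. The total is at most $27WQ$.

**Lower bound.** Let $w=\sqrt{m\tau}$. An interval of radius $W$ is covered by at most $11W/w$ intervals of radius $w/10$. So some $x>0$ satisfies
$$\Pr(|T-x|\le w/10)\ge\frac{wQ}{11W}.$$

For each $i\le m$, let type $i$ arrive with probability $q=1/(2m)$ and offer reward 1 for one unit of resource $i$. All other requests are null. Set $B_i=qx$. Then $\mathrm{FLU}\ge m\,\mathbb E\min(qT,qx)$.

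Given $T=t$, every policy earns at most $m\,\mathbb E\min(X,qx)$, where $X\sim\mathrm{Bin}(t,q)$. The gap per resource is nonnegative by Jensen's inequality, and it equals
$$\tfrac12\big(\mathbb E|X-qx|-q|t-x|\big)\ge\tfrac12\mathbb E|X-qt|-q|t-x| .$$
Here $\sigma^2=\operatorname{Var}X\ge\tau/(4m)\ge\frac14$, and $\mathbb E(X-qt)^4\le3\sigma^4+\sigma^2\le7\sigma^4$. Hölder's inequality gives $\mathbb E|X-qt|\ge\sigma/\sqrt7$.

For $|t-x|\le w/10$, the gap per resource is thus at least $0.04\sqrt{\tau/m}$. The regret is at least $0.04\,w^2Q/(11W)$. Since $W^2\le4mN$, this is at least $\tau WQ/(1100N)$. ∎

## 5. Unknown request distributions

Work in an instance rounded by Lemma 5. Menus then have at most $J=(N+1)(N^2+1)^m$ options. Put $K=m\ln(2mN)$. The letter $C$ denotes absolute constants.

In Sections 5.1–5.3 we allow $0\le T\le N$, and $p\in[1/N,1]$ is any upper bound on $p_1,p_2,\dots$. Let $\hat P$ be the empirical law of samples $\hat\gamma_1,\dots,\hat\gamma_n$, where $n\le N$. We write $P\psi$ and $\hat P\psi$ for expectations of a function $\psi$ of the request. Define
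$$g_t^\mu(\gamma)=\max_{(f,b)\in\gamma}(S_tf-\mu\cdot b),\qquad L_t(\mu,c)=\mu\cdot c+\sum_{u\ge t}\hat Pg_u^\mu,\qquad F_t(c)=\min_{\mu\in[0,1]^m}L_t(\mu,c).$$
For $c\ge0$, LP duality shows that $F_t(c)$ is the empirical fluid value from period $t$ onward. Prices above 1 are unnecessary because consumptions are integers. The same formula with $P$ in place of $\hat P$ gives the true fluid value.

With remaining integer budget $c$ in period $t$, the **greedy policy** chooses an affordable option maximizing $S_tf+F_{t+1}(c-b)$. This also maximizes over all options. Indeed, if $b_i\ge c_i+1$, raising the $i$th coordinate of an optimal price for $c$ to 1 shows $F_{t+1}(c-b)\le F_{t+1}(c)-1$. So the null option is at least as good.

**Proposition 9.** With probability at least $1-2/N$ over the sample, the following holds simultaneously for all integer initial budgets in $[0,N^2]^m$. The greedy policy has conditional expected regret at most $C\,pN\,(N/n)\,K\ln(2N)$.

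Regret never exceeds $N$, so this implies Theorem 3(a).

### 5.1 The horizon makes the dual curved

**Lemma 10.** For all $u\ge t$, all $c$, and all $\mu,\mu'\in[0,1]^m$,
$$\hat P\big(g_u^\mu-g_u^{\mu'}\big)^2\le4p\big(1+L_t(\mu,c)+L_t(\mu',c)-2F_t(c)\big).$$

*Proof.* Fix a menu. Let $\psi_0(s),\psi_1(s),\psi(s)$ denote $\max_{(f,b)}(sf-\nu\cdot b)$ for $\nu=\mu,\ \mu',\ (\mu+\mu')/2$ respectively. These functions are nondecreasing, 1-Lipschitz, and zero for $s\le0$. The function $\chi=\psi_0+\psi_1-2\psi$ is nonnegative and 2-Lipschitz.

Put $S=S_u$. By symmetry, assume $\psi_1(S)-\psi_0(S)=2\epsilon\ge0$. Joint convexity in $(s,\nu)$ gives $2\psi(s)\le\psi_0(s+\epsilon)+\psi_1(s-\epsilon)$. Integrating over $s\le S$,
$$\int_0^S\chi\,ds\ge\int_{S-\epsilon}^S\psi_1\,ds-\int_S^{S+\epsilon}\psi_0\,ds\ge\epsilon^2 .$$
Splitting $[0,S]$ at the points $S_k$ gives
$$\int_0^S\chi\,ds\le\sum_{k\ge u}\big(p_k\chi(S_k)+p_k^2\big)\le p\Big(1+\sum_{k\ge t}\chi(S_k)\Big).$$
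Average over $\hat P$, and use $L_t((\mu+\mu')/2,c)\ge F_t(c)$. ∎

### 5.2 One step of the greedy policy

For the analysis only, put $\eta=1/(N^2\ln J)$. Let $\pi^\mu_{\gamma,u}$ be the distribution on the menu $\gamma$ with probabilities proportional to $\exp((S_uf-\mu\cdot b)/\eta)$. Its entropy is at most $\ln J$, so its mean value of $S_uf-\mu\cdot b$ is at least $g_u^\mu(\gamma)-1/N^2$.

Fix a grid $\mathcal M\subset[0,1]^m$ with $\ell_\infty$ covering radius at most $\eta/(3mN^2)$ and $\ln|\mathcal M|\le CK$. Moving a price to its nearest grid point changes each of the probabilities above by a factor of at most 2. For $\|c\|_\infty\le N^2$, it changes $L_t(\mu,c)$, and its analogue under $P$, by at most $1/N$.

**Lemma 11.** With probability at least $1-1/N$, for every $t\le N$ and $c\in[0,N^2]^m$ there is $\mu\in\mathcal M$ such that $L_{t+1}(\mu,c)\le F_{t+1}(c)+4p$ and
$$P\max_{(f,b)\in\gamma}\big[S_tf+F_{t+1}(c-b)\big]\ge L_{t+1}(\mu,c)+Pg_t^\mu-C\Big(p+\frac1n\Big)K\ln(2N).$$

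*Proof.* **Step 1: the cost of freeing resources.** Treat the samples as $n$ distinct types of probability $1/n$, and define $A$, $\theta$ and $V_{t+1}$ for this instance. For a price $\nu$, consider the plan
$$y^\nu=\frac1n\sum_{k=1}^n\sum_{u=t+1}^{t+N}\pi^\nu_{\hat\gamma_k,u}.$$
The vector $c-Ay^\nu$ is the gradient in $\nu$ of
$$\nu\cdot c+\eta\sum_{u=t+1}^{t+N}\hat P\ln\sum_{(f,b)\in\gamma}e^{(S_uf-\nu\cdot b)/\eta}.$$
Let $\nu$ minimize this function over $[0,1]^m$. Put $y=y^\nu$, and let $\mu$ be the grid point nearest to $\nu$. Then $(\mu'-\nu)\cdot(c-Ay)\ge0$ for all $\mu'\in[0,1]^m$.

By (F2), $V_{t+1}(x)-\mu'\cdot Ax\le L_{t+1}(\mu',0)$ for every plan $x$ and price $\mu'$. Put $\mathcal L(x)=V_{t+1}(x)-\nu\cdot Ax$. By (F1), $\mathcal L(y)\ge L_{t+1}(\nu,0)-1/N$.

Suppose $|\Delta|\le y$ coordinatewise. Lemma 6, applied to $\Delta$ with a random sign, gives
$$\mathcal L(y-\Delta)\ge2\mathcal L(y)-\mathcal L(y+\Delta)-p\|\theta_\Delta\|^2-\tfrac p4\ge L_{t+1}(\nu,0)-p\|\theta_\Delta\|^2-3p .$$
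For every $\mu'\in[0,1]^m$, the inequality from (F2) with $x=y-\Delta$ gives
$$L_{t+1}(\mu',c-b)\ge\mathcal L(y-\Delta)+\nu\cdot(c-b)+(\mu'-\nu)\cdot(c-Ay)+(\mu'-\nu)\cdot(A\Delta-b).$$
Minimize over $\mu'$, and replace $\nu$ by $\mu$. For every $b\in[0,N^2]^m$ we get
$$F_{t+1}(c-b)\ge L_{t+1}(\mu,c)-\mu\cdot b-p\|\theta_\Delta\|^2-\|A\Delta-b\|_1-4p .\tag{7}$$
Taking $b=0$ and $\Delta=0$ proves the first assertion.

**Step 2: the sample spans most new options.** We use the standard log-determinant argument (see, e.g., [HAK]). Fix $t$, any $\mu\in\mathcal M$, and a power of two $w\le n$. Put
$$\pi_\gamma=\frac1w\sum_{u=t+1}^{t+w}\pi^\mu_{\gamma,u},\qquad \beta=\frac w{2n},\qquad M_0=\epsilon I,\qquad \epsilon=\frac1{mN^2}.$$
Define recursively
$$\ell_k(b)=b^\top M_k^{-1}b,\qquad \omega_k(b)=\min\{1,\beta/\ell_{k-1}(b)\},\qquad M_k=M_{k-1}+\mathbb E_{\pi_{\hat\gamma_k}}[\omega_k(b)\,bb^\top].$$
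Let
$$X_k=\operatorname{tr}\big(M_{k-1}^{-1}(M_k-M_{k-1})\big)=\mathbb E_{\pi_{\hat\gamma_k}}\min(\beta,\ell_{k-1})\in[0,1].$$
We have $\det M_k\ge(1+X_k)\det M_{k-1}$ and $M_n\preceq(\epsilon+nmN^4)I$. Therefore $\sum_kX_k\le CK$.

Let $x_k$ be the mean of $X_k$ given the first $k-1$ samples. Since $e^{-X}\le1-X/2$ on $[0,1]$, we have $\mathbb E\exp\sum_k(x_k/2-X_k)\le1$.

Define $Y_w(\gamma)=\mathbb E_{\pi_\gamma}\min(\beta,\ell_n)$. Since $\ell_n\le\ell_{k-1}$, we have $PY_w\le x_k$ for every $k$. By Markov's inequality and a union bound, with probability at least $1-1/N$,
$$PY_w\le CK/n\qquad\text{for all }t\le N,\ \mu\in\mathcal M\text{ and }w.\tag{8}$$

**Step 3: constructing the correction.** Return to $\mu$ and $y$ from Step 1. For each $w$, we have $y\ge\frac12y^\mu\ge\beta\sum_k\pi_{\hat\gamma_k}$.

Suppose $\ell_n(b)\le\beta$. On the options $(f',b')$ of sample $k$, let $\Delta$ have density $\omega_k(b')\,b'^\top M_n^{-1}b$ with respect to $\pi_{\hat\gamma_k}$. This density has absolute value at most $\omega_k(b')\sqrt{\beta\,\ell_{k-1}(b')}\le\beta$. Hence $|\Delta|\le y$.

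Moreover, $A\Delta=b-\epsilon M_n^{-1}b$, so $\|A\Delta-b\|_1\le\sqrt{m\epsilon}\le p$. By Cauchy–Schwarz and $\omega_k^2\le\omega_k$,
$$\|\theta_\Delta\|^2\le n\sum_k\mathbb E_{\pi_{\hat\gamma_k}}\big[\omega_k(b')(b'^\top M_n^{-1}b)^2\big]\le n\,\ell_n(b)\le w/2 .$$

**Step 4: choosing the scale.** We must bound the $P$-mean of
$$\operatorname{loss}(\gamma)=L_{t+1}(\mu,c)+g_t^\mu(\gamma)-\max_{(f,b)\in\gamma}[S_tf+F_{t+1}(c-b)].$$
Call $w$ *good* for $\gamma$ if $Y_w(\gamma)\le w/(4n)$. In that case the options with $\ell_n(b)\le\beta$ have $\pi_\gamma$-probability at least $\frac12$.

The nonnegative quantity $g_t^\mu(\gamma)-(S_tf-\mu\cdot b)$ has $\pi_\gamma$-mean at most $pw+1/N^2\le2pw$, because $S_t-S_{t+w}\le pw$. So for good $w$, it is at most $4pw$ for some option with $\ell_n(b)\le\beta$. Step 3 and (7) then give $\operatorname{loss}(\gamma)\le10pw$.

If the smallest good $w$ exceeds 1, then $w<8nY_{w/2}(\gamma)$. If no $w$ is good, the largest one has $Y_w(\gamma)>1/8$, and the null option gives $\operatorname{loss}(\gamma)\le5$. In all cases,
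$$\operatorname{loss}(\gamma)\le10p+(80pn+40)\sum_wY_w(\gamma).$$
Now apply (8). ∎

### 5.3 Proof of Proposition 9

We use the empirical Bernstein inequality [MP] in the following form. For a fixed function $\psi$ with $|\psi|\le1$, with probability at least $1-\delta$,
$$|(P-\hat P)\psi|\le C\sqrt{\hat P\psi^2\,\ln(2/\delta)/n}+C\ln(2/\delta)/n .$$
Apply it to all functions $\psi=g_t^{\mu'}-g_t^\mu$ with $t\le N$ and $\mu,\mu'\in\mathcal M$, with total failure probability $1/N$. Condition on a sample for which these bounds and Lemma 11 hold.

Put $\zeta=C(pN/n)K\ln(2N)$ with $C$ sufficiently large. Since $pN\ge1$ and $n\le N$, the error term in Lemma 11 is at most $\zeta$. By the AM–GM inequality, for each of these functions $\psi$ and every $x\ge0$,
$$\hat P\psi^2\le4p(x+6)\quad\Longrightarrow\quad|(P-\hat P)\psi|\le\frac x{2N}+\zeta .\tag{9}$$

Let $c_t$ be the remaining budget before period $t$. Choose $\mu^*\in\mathcal M$ whose true dual value at budget $c_1$ is within 1 of optimal. Define
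$$\Pi_t=L_t(\mu^*,c_t)-F_t(c_t)\ge0,\qquad r_t=g_t^{\mu^*}(\gamma_t)-(S_tf_t-\mu^*\cdot b_t)\ge0 .$$

**The initial gap.** Take $\mu\in\mathcal M$ with $L_1(\mu,c_1)\le F_1(c_1)+1$. By the choice of $\mu^*$, Lemma 10 and (9),
$$\Pi_1\le2+\sum_{u\le N}(\hat P-P)(g_u^{\mu^*}-g_u^\mu)\le2+\Pi_1/2+N\zeta .$$
So $\Pi_1\le4+2N\zeta$.

**One period.** Take $\mu$ from Lemma 11 for $(t,c_t)$. Then $L_t(\mu,c_t)\le F_{t+1}(c_t)+5\le F_t(c_t)+5$. By Lemma 10, (9) applies to $g_t^{\mu^*}-g_t^\mu$ with $x=\Pi_t$. Using $F_t(c_t)\le\hat Pg_t^\mu+L_{t+1}(\mu,c_t)$,
$$\begin{aligned}\mathbb E_t[r_t+\Pi_{t+1}]-\Pi_t&=(P-\hat P)g_t^{\mu^*}+F_t(c_t)-P\max_{(f,b)}[S_tf+F_{t+1}(c_t-b)]\\&\le(P-\hat P)(g_t^{\mu^*}-g_t^\mu)+\zeta\ \le\ \frac{\Pi_t}{2N}+2\zeta .\end{aligned}$$

Thus $\Psi_t=\mathbb E[\Pi_t+\sum_{s<t}r_s]$ satisfies $\Psi_{t+1}\le(1+\frac1{2N})\Psi_t+2\zeta$. It follows that $\Psi_{N+1}\le CN\zeta$. Finally, $\Pi_{N+1}=\mu^*\cdot c_{N+1}$, so weak duality gives
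$$\Psi_{N+1}=\mu^*\cdot c_1+\sum_tPg_t^{\mu^*}-\mathrm{ALG}\ge\mathrm{FLU}-\mathrm{ALG}.\qquad∎$$

### 5.4 Proof of Theorem 3(b)

We learn in doubling epochs, as in [AWY]. Each epoch runs the opening part of a scaled copy of the whole problem.

For a real-valued horizon $X\ge0$, define
$$\mathcal F(X,c)=\sup\Big\{\int_0^\infty\Pr(X>t)\,\mathbb Ef_t\,dt:\ \int_0^\infty\mathbb Eb_t\,dt\le c\Big\}.$$
For integer $X$ this equals FLU, by averaging within periods. It is nonnegative, monotone in both arguments, and concave in $c$. Rescaling and shifting time give
$$\mathcal F(\lambda X,\lambda c)=\lambda\mathcal F(X,c),\qquad\mathcal F(X+1,c)\le\mathcal F(X,c)+1 .$$

Round the instance by Lemma 5. Choose $s=2^E$ with $s\le\tau<2s$, and skip period 1. For $0\le k<E$, epoch $k$ consists of periods $2^k+1,\dots,2^{k+1}$. Put $\lambda_k=2^k/s$.

In epoch $k$, run the first $2^k$ steps of the policy of Theorem 3(a) with budget $\lambda_kB$ and fictitious horizon $T_k=\lceil\lambda_kT\rceil$. Use the first $2^k$ requests as its samples.

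We have $2^k\le T_k\le2\lambda_kN$, and the atoms of $T_k$ are at most $p/\lambda_k$. So the complete fictitious run has regret at most
$$r=Cm\cdot pN\cdot(N/\tau)\ln^2(2mN).$$
Let $R_k$ be the epoch's reward and $B^{(k)}$ its unused budget. The rest of the fictitious run would earn at most $\mathcal F(T_k-2^k,B^{(k)})$ in conditional expectation. Also $T_k-2^k\le\lambda_k(T-s)+1$. Hence
$$\lambda_k\mathcal F(T,B)-r-1\le\mathbb E\big[R_k+\lambda_k\mathcal F(T-s,B^{(k)}/\lambda_k)\big].$$

Let $c\ge\sum_kB^{(k)}$ be the budget remaining after period $s$. Sum over $k$, using $\sum_k\lambda_k=1-1/s$, nonnegativity and concavity:
$$(1-1/s)\,\mathcal F(T,B)-E(r+1)\le\mathbb E\Big[\sum_kR_k+\mathcal F(T-s,c)\Big].$$

After period $s$, run the greedy policy for the horizon $T-s$, with the first $s$ requests as samples. The integer budget $c$ depends on those samples, but Proposition 9 holds for all budgets simultaneously. So this phase loses $O(r)$ against $\mathbb E\mathcal F(T-s,c)$. Since $\mathcal F(T,B)/s\le2N/\tau$, the total regret is $O(r\ln(2N))$. ∎

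## 6. Proof of Theorem 4

Here $T$ is chosen adversarially in $[\tau_1,R\tau_1]$. Following BKK, we take $B$ proportional to $\tau_1$, fix $P$ with bounded consumption and nonzero attainable reward, and let $\tau_1\to\infty$. The value $c^*(R)$ is the best limiting ratio of expected reward to expected hindsight optimum that can be guaranteed for all such instances and all $T$ in the window.

**Lower bound.** We use Proposition 1 of [BKK] in the following form. Suppose $0<x_t\le1/\tau_1$ and $\sum_{t\le R\tau_1}x_t\le1$. Then their dual descent algorithm with targets $x_tB$ has ratio at least $\sum_{t\le T}\min(x_t,1/T)-o(1)$, for every $T$ in the window.

Take $a=1/(\ln R+2\ln\ln R)$ and $x_t=\min(1/\tau_1,a/t)$. Comparison with an integral gives $\sum_tx_t\le a(1+\ln(R/a))\le1$ for large $R$. Similarly,
$$\sum_{t\le T}\min(a/t,1/T)\ge a\big(1+\ln(1/a)\big)-1/T .$$
For large $R$, we have $a(1+\ln(1/a))\ge\ln\ln R/\ln R$.

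**Upper bound.** We use geometrically separated horizons, in the spirit of [A+]. Let
$$w=\lceil\ln\ln R\rceil,\qquad D=w\lceil\ln R\rceil,\qquad k^*=\lfloor\ln R/\ln D\rfloor .$$
There is one resource, with $B=\tau_1$. Every request offers the null option and the options $((w/D)^k,D^{-k})$ for $0\le k\le k^*$. At horizon $\tau_1D^k$, always choosing option $k$ is feasible and earns $\tau_1w^k$.

Fix a policy with ratio $c$. Let $x_j$ be the expected fraction of its budget spent on option $j$ if the horizon is maximal, so $\sum_jx_j\le1$. Option $j$ pays $w^j$ per unit of budget. Options $j>k$ pay at most $(w/D)^{k+1}$ per period. At horizon $\tau_1D^k$, therefore,
$$c\le\sum_{j\le k}x_jw^{j-k}+\frac wD .$$
Averaging over $k$ gives
$$c\le\frac1{(k^*+1)(1-1/w)}+\frac1{\ln R}\le\frac{\ln\ln R+\ln\ln\ln R+O(1)}{\ln R}.\qquad∎$$
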